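\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\proj}{\operatorname{proj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\algrk}{\operatorname{alg-rk}}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Scale and tidy subgroups for groups acting on buildings]{Scale and tidy subgroups for groups acting on buildings: beyond Weyl-transitivity and inner automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D05, 20E42, 51E24, 20F55}
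\keywords{totally disconnected locally compact groups, scale function, tidy subgroups, flat groups, buildings}

\begin{abstract}
We study groups acting properly on thick, locally finite buildings. Baumgartner, Parkinson and Ramagge gave a combinatorial formula for the scale of each element of a Weyl-transitive group, and found a tidy subgroup that is the stabilizer of a simplex. We show that their formula is an upper bound for every group, and determine exactly the groups for which it always gives the scale. For Weyl-transitive groups we extend their theorem from inner to arbitrary automorphisms, and from single automorphisms to all flat groups of automorphisms. The extension to endomorphisms is false. As applications, the flat rank of a Weyl-transitive group equals the algebraic rank of the Weyl group, and every open subgroup has finite index in a parabolic subgroup.
\end{abstract}

\maketitle

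\section{Introduction}

The scale of an automorphism of a totally disconnected, locally compact group is a minimum taken over all compact open subgroups. There are few classes of groups in which this minimum, and the tidy subgroups attaining it, are known explicitly. One such class was found by Baumgartner, Parkinson and Ramagge \cite{BPR}. If $G$ is a closed Weyl-transitive group of automorphisms of a thick, locally finite building, then each $g\in G$ has a tidy subgroup that is the stabilizer of a simplex, and
\begin{equation}\label{eq:SF}
s(g)=q(g),
\end{equation}
where $q(g)$ is the product of the thicknesses of the walls separating that simplex from its image. This theorem assumes Weyl-transitivity, and it concerns one inner automorphism at a time. We address both restrictions.

The number $q(g)$ depends only on the action of $g$ on the building, and $s(g)\le q(g)$ in every group acting properly. Our first main result, Theorem~\ref{thm:range}, finds the exact range of validity of \eqref{eq:SF}. \emph{The formula holds for all $g\in G$ if and only if there is a residue whose stabilizer is Weyl-transitive on it and contains a positive power of every element of $G$.} In that case each element has a tidy simplex stabilizer. No transitivity, cocompactness or regularity is assumed.

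The second main result, Theorems~\ref{thm:aut} and~\ref{thm:flat}, concerns Weyl-transitive groups. \emph{The formula, and the description of the simplices with tidy stabilizer, hold for every automorphism of the topological group $G$. A group of automorphisms of $G$ has a common tidy subgroup if and only if it has one that is the stabilizer of a simplex.} The key step is that $G$ determines its building up to spherical factors (Theorem~\ref{thm:rigid}). Example~\ref{ex:endo} shows that automorphisms cannot be replaced by endomorphisms.

Since \cite{BPR}, Reid \cite{Reid} has described tidy subgroups for hyperbolic isometries of general $\mathsf{CAT}(0)$ spaces, and Chijoff, Ferov and Tornier \cite{CFT} have studied the scale of $(P)$-closed groups acting on trees. Bischof \cite{Bis} has shown that, in a Bruhat--Tits building, a chamber stabilizer is tidy for all translations of an apartment through that chamber. In Section~\ref{sec:apply} we use our results to compute the flat rank and to describe the open subgroups of every Weyl-transitive group; earlier work on these two problems is discussed there.

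\section{Tidy subgroups and the scale}

Let $G$ be a totally disconnected, locally compact group, and let $\Aut(G)$ be its group of topological automorphisms. The \emph{scale} of $\alpha\in\Aut(G)$ is
\[
s(\alpha)=\min\{\,|\alpha(U):\alpha(U)\cap U| \;:\; U\le G\text{ compact and open}\,\},
\]
and $U$ is \emph{tidy for $\alpha$} if it attains the minimum. For $g\in G$ these terms refer to conjugation by $g$.

\begin{lemma}[{\cite{Mol,Wil01}}]\label{lem:moller}
Let $\alpha\in\Aut(G)$ and let $U$ be a compact open subgroup.
\begin{enumerate}
\item $s(\alpha)=\lim_{n\to\infty}|\alpha^n(U):\alpha^n(U)\cap U|^{1/n}$. In particular $s(\alpha^n)=s(\alpha)^n$ for $n\ge0$.
\item If $U$ is tidy for $\alpha$, then it is tidy for $\alpha^n$ for all $n\in\mathbb Z$.
\end{enumerate}
\end{lemma}

A group $\HH\le\Aut(G)$ is \emph{flat} if some $U$ is tidy for all of its elements.

\begin{lemma}[{\cite{Wil04}}]\label{lem:willis}
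Let $U$ be tidy for every element of $\HH\le\Aut(G)$. Then
\[
\HH(1):=\{\alpha\in\HH: s(\alpha)=s(\alpha^{-1})=1\}=\{\alpha\in\HH:\alpha(U)=U\}
\]
is a normal subgroup of $\HH$, and $\HH/\HH(1)$ is free abelian.
\end{lemma}

The \emph{rank} of $\HH$ is the rank of this quotient. The \emph{flat rank} of $G$ is the supremum of the ranks of the flat groups of inner automorphisms.

\section{Framework for buildings}

We follow \cite{AB}. Throughout, $(W,S)$ is a Coxeter system with $S$ finite and length function $\ell$, and $(\Delta,\delta)$ is a thick, locally finite building of type $(W,S)$, not necessarily regular. Automorphisms of $\Delta$ may permute the types by a diagram automorphism. We say that $G$ acts \emph{properly} if it acts by type-preserving automorphisms with compact open chamber stabilizers. Every closed group of type-preserving automorphisms acts properly. The action is \emph{Weyl-transitive} if it is transitive on the ordered pairs of chambers at each given Weyl distance.

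We write $\dist$ for gallery distance, and $[x,y]$ for the set of chambers on minimal galleries from $x$ to $y$. A chamber $z\in[x,y]$ is determined by $\delta(x,z)$. The $J$-residue of a chamber $c$ is $R_J(c)$, and $G_R$ is the stabilizer of a residue $R$. As in \cite{BPR}, the \emph{simplices} are the spherical residues.

A subset $J\subseteq S$ is \emph{essential} if none of its irreducible components is spherical; the empty set is essential. Let $J^\perp$ be the set of elements of $S\setminus J$ that commute with all of $J$. A $J$-residue $R$ lies in a unique $(J\cup J^\perp)$-residue $\widetilde R$. This is a product $R\times R^\perp$, whose $J$-residues correspond to the chambers of $R^\perp$. As $R^\perp$ is locally finite, an automorphism of it fixing one chamber has finite orbits. Hence:
\begin{equation}\label{eq:power}
\begin{minipage}{0.85\textwidth}
if a type-preserving automorphism stabilizes one $J$-residue of $\widetilde R$, then each $J$-residue of $\widetilde R$ is stabilized by a positive power of it.
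\end{minipage}
\end{equation}

We use the standard properties of projections \cite[\S5.3]{AB}. For residues $R$ and $T$, the residues $\proj_RT$ and $\proj_TR$ are in bijection by projection. The pairs $(c,\proj_Tc)$ with $c\in\proj_RT$ are the pairs in $R\times T$ at minimal distance, and all of them have the same Weyl distance. If $R=R_I(x)$, $T=R_K(y)$ and $w=\delta(x,y)$, then the Weyl group of $\proj_RT$ is conjugate to $W_I\cap wW_Kw^{-1}$. We call $R$ and $T$ \emph{aligned} if $\proj_RT=R$ and $\proj_TR=T$. In an apartment meeting both, this means that they are cut by the same walls.

The \emph{thickness} of a panel $\pi$ is $q_\pi=|\pi|-1\ge2$. Panels on the same wall of an apartment are aligned, so the wall has a well-defined thickness. The thickness of a gallery is the product of the thicknesses of the panels it crosses. Let $q(x,y)$ be the thickness of any minimal gallery from $x$ to $y$. For simplices, let $q(R,T)=q(x,y)$ for any closest pair $(x,y)\in R\times T$. Two closest pairs lie in a common apartment, where this number is the product of the thicknesses of the walls separating $R$ from $T$. In the regular case $q(x,y)$ is the usual $q_w$ with $w=\delta(x,y)$.

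\begin{lemma}\label{lem:q}
\begin{enumerate}
\item A gallery from $x$ to $y$ has thickness at least $q(x,y)$, with equality only if it is minimal. In particular $q(x,z)\le q(x,y)q(y,z)$.
\item For each chamber $x$ and each $w\in W$ we have $\sum_{y:\,\delta(x,y)=w}q(x,y)^{-1}=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be a panel and $p=\proj_\pi x$. Then $q(x,y)=q(x,p)q_\pi$ for $y\in\pi\setminus\{p\}$. So for distinct $y,y'\in\pi$ we have $q(x,y')\le q(x,y)q_\pi$, with equality only if $y=p$. Induction gives (1). For (2), fix a reduced word for $w$ and follow a gallery of this type from $x$, choosing each step uniformly at random. It ends at $y$ with probability $q(x,y)^{-1}$.
\end{proof}

By (1), for every automorphism $\theta$ of $\Delta$ the limit
\[
q(\theta):=\lim_{n\to\infty}q(c,\theta^nc)^{1/n}
\]
exists and is independent of the chamber $c$. Clearly $q(\theta^n)=q(\theta)^{|n|}$ for $n\in\mathbb Z$.

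Given a proper action of $G$, call a pair of chambers $(x,y)$ \emph{full} if $G_x$ is transitive on $\{y':\delta(x,y')=\delta(x,y)\}$.

\begin{lemma}\label{lem:orbit}
Let $G$ act properly on $\Delta$.
\begin{enumerate}
\item If $R$ and $T$ are aligned simplices, then $|G_R.T|\le q(R,T)$.
\item A pair of chambers $(x,y)$ is full if and only if $|G_x.y|=q(x,y)$.
\item Suppose that $(x,y)$ is full and that $x',y'$ occur in this order on a minimal gallery from $x$ to $y$. Then $G_x\cap G_{x'}$ is transitive on $\{y'':\delta(x',y'')=\delta(x',y')\}$. In particular $(x',y')$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $c\in R$. A member $T'$ of $G_R.T$ is determined by the chamber $y=\proj_{T'}c$. Here $\delta(c,y)$ does not depend on $T'$, and $q(c,y)=q(R,T)$. So (1) and (2) follow from Lemma~\ref{lem:q}(2). For (3), choose $z$ with $\delta(y'',z)=\delta(y',y)$. Then $\delta(x,z)=\delta(x,y)$, and an element of $G_x$ taking $y$ to $z$ fixes $x'$ and takes $y'$ to $y''$.
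\end{proof}

Let $X$ be the Davis realisation of $\Delta$ with its standard metric \cite[Chapter~12]{AB}. It is a proper $\mathsf{CAT}(0)$ space. Every automorphism of $\Delta$ acts on it as a semisimple isometry \cite{Bri}, and every group with bounded orbits fixes a point. The chambers containing a point $x\in X$ form a simplex $R_x$, and $R_y\subseteq R_x$ for $y$ near $x$. In an apartment, a wall contains $x$ if and only if it cuts $R_x$. Each wall bounds two convex open half-spaces, and a geodesic segment either lies in the wall or meets it at most once \cite{NV}. A \emph{flat} is a convex subset isometric to a Euclidean space, possibly a point. By \cite[Theorem~E]{CH}, the maximal dimension of a flat in $X$ is $\algrk(W)$, the maximal rank of a free abelian subgroup of $W$.

\section{Joining reduced words}

This section contains the facts about Coxeter groups on which the main results rest. A product $w_1\cdots w_n$ in $W$ is \emph{reduced} if the lengths add, and $w$ is \emph{straight} if $\ell(w^n)=n\ell(w)$ for all $n\ge1$. The set of letters in a reduced word for $w$ is $\supp(w)$. Let $N(w)$ be the set of reflections $r$ with $\ell(rw)<\ell(w)$. Then $xy$ is reduced if and only if $N(x^{-1})\cap N(y)=\varnothing$, and in that case $N(xy)=N(x)\sqcup xN(y)x^{-1}$. Moreover $v$ is a prefix of $z$ if and only if $N(v)\subseteq N(z)$.

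The \emph{cone type} of $v$ is $C(v)=\{y: vy\text{ is reduced}\}$. By Brink and Howlett \cite{BrH}, there are only finitely many cone types. We also use the Demazure product $*$, the associative product for which $s*y$ is the longer of $y$ and $sy$, and $y*s$ is the longer of $y$ and $ys$ (see \cite{KM}). The element $v*y$ has $v$ as a prefix and $y$ as a suffix. Further, $v*y=v'y$ and $y*v=yv''$, where $v'$ and $v''$ are products of subwords of a fixed reduced word for $v$.

The first lemma is well known; we include a short proof.

\begin{lemma}\label{lem:separate}
Let $J$ be essential and let $E,E'$ be finite sets of reflections with $E\cap W_{J^\perp}=\varnothing$. Then $yEy^{-1}\cap E'=\varnothing$ for some $y\in W_J$.
\end{lemma}
\begin{proof}
A group is not a finite union of cosets of subgroups of infinite index \cite{Neu}. So it suffices to show that a reflection with finitely many $W_J$-conjugates lies in $W_{J^\perp}$.

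Let $\beta$ be its positive root in the geometric representation, with bilinear form $B$ and simple roots $e_s$. Let $K$ be a component of $J$, and let $\gamma$ have maximal height in the finite orbit $W_K\beta$. Then $\gamma$ is positive and $B(\gamma,e_s)\ge0$ for $s\in K$. Since $K$ is irreducible and not spherical, the Perron--Frobenius theorem gives $\lambda=\sum_{s\in K}\lambda_se_s$ with all $\lambda_s>0$ and $B(\lambda,e_t)\le0$ for $t\in K$. This inequality also holds for $t\notin K$, strictly so if $t\notin K\cup K^\perp$. Thus $0\le B(\lambda,\gamma)\le0$.

It follows that $\gamma$ is orthogonal to $e_s$ for all $s\in K$, so $\gamma=\beta$, and that the support of $\beta$ lies in $K\cup K^\perp$. This support is connected, and it is not contained in $K$ because $B(\beta,\beta)\neq0$. Hence it lies in $K^\perp$. This holds for every component $K$, so the support lies in $J^\perp$.
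\end{proof}

\begin{lemma}\label{lem:join}
Let $J$ be essential, and let $v,u\in W$ with $N(u)\cap W_{J^\perp}=\varnothing$. Then $vxu$ is reduced for some $x\in W_J$.
\end{lemma}
\begin{proof}
Write $v=v_1v_2$ and $u=u_2u_1$ with $v_2,u_2\in W_J$, where $v_1$ is shortest in $vW_J$ and $u_1$ is shortest in $W_Ju$. Put
\[
E=N(u_2^{-1})\cup N(u_1)=u_2^{-1}N(u)u_2,\qquad E'=N(v_2)\cup N(v_1^{-1}).
\]
As $W_J$ centralizes $W_{J^\perp}$, no $W_J$-conjugate of $E$ meets $W_{J^\perp}$. For $y\in W_J$ the element $z=v_2*y*u_2$ has the form $v'yu'$, with $v'$ and $u'$ in finite subsets of $W_J$ that do not depend on $y$. Apply Lemma~\ref{lem:separate} to $\bigcup u'Eu'^{-1}$ and $\bigcup v'^{-1}E'v'$. This gives $y$ for which $zEz^{-1}\cap E'=\varnothing$.

Since $v_2$ is a prefix and $u_2$ is a suffix of $z$, we have
\[
N(v_2)\subseteq N(z)=N(zu_2^{-1})\sqcup zN(u_2^{-1})z^{-1}.
\]
Therefore $N(v_2)\subseteq N(zu_2^{-1})$, so $z$ is a reduced product $v_2xu_2$ with $x\in W_J$. The product $zu_1$ is reduced, and $N(zu_1)=N(z)\sqcup zN(u_1)z^{-1}$. This set is disjoint from $N(v_1^{-1})$, by the choice of $y$ and because $N(z)\subseteq W_J$. Hence $v_1v_2xu_2u_1$ is reduced.
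\end{proof}

\begin{lemma}\label{lem:close}
\begin{enumerate}
\item If $w_1w_2\cdots w_n$ is reduced for every $n$, then $w_i\cdots w_j$ is straight for some $i\le j$.
\item If $J$ is essential, then each $v\in W_J$ is a prefix of a straight element of $W_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the usual pumping argument. Choose $i\le j$ such that $p=w_1\cdots w_{i-1}$ and $pw$ have the same cone type, where $w=w_i\cdots w_j$. If $\ell(pw^n)=\ell(p)+n\ell(w)$, then $\ell(w^n)=n\ell(w)$ and $w^n\in C(p)=C(pw)$, so the same equation holds for $n+1$. By induction $w$ is straight. For (2), use Lemma~\ref{lem:join} to build an infinite reduced product $vx_1vx_2v\cdots$ in $W_J$, and apply (1) with $w_n=vx_n$.
\end{proof}

Call $Y\subseteq W$ \emph{large} if $W=FY$ for some finite set $F$. For a spherical subset $I$, let $Y_I$ be the set of $w\in W$ such that $W_I\cap wW_Iw^{-1}$ contains no reflection. If $R=R_I(x)$, $T=R_I(y)$ and $\delta(x,y)\in Y_I$, then $\proj_RT$ is a single chamber.

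\begin{lemma}\label{lem:large}
Suppose that $S$ is essential and $I$ is spherical. Then every cone type is large, $Y_I$ is large, and $Y_I$ meets every large set.
\end{lemma}
\begin{proof}
For any $y$ we have $v'y=v*y\in vC(v)$ with $v'$ in a finite set, so $C(v)$ is large. Let $E$ be the set of reflections in $W_I$. By Lemma~\ref{lem:separate} there are $f_0,\dots,f_{|E|}$ with the sets $f_iEf_i^{-1}$ pairwise disjoint. Each set $wEw^{-1}$ misses one of them, and then $f_i^{-1}w\in Y_I$. So $Y_I$ is large. Finally, let $W=FY$ with $F$ finite. Choose $w$ with $wEw^{-1}$ disjoint from $\bigcup_{f\in F}fEf^{-1}$, and write $w=fy$ with $f\in F$ and $y\in Y$. Then $y\in Y_I$.
\end{proof}

\section{Existence of geometric tidy subgroups}

\begin{definition}
A simplex $R$ is \emph{straight} for an automorphism $\theta$ of $\Delta$ if, for all $n\ge1$, the simplices $R$ and $\theta^nR$ are aligned and $\dist(R,\theta^nR)=n\dist(R,\theta R)$.
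\end{definition}

Suppose that $R$ and $\theta R$ are aligned. The \emph{chain} of a chamber $c\in R$ is defined by $c_0=c$ and $c_i=\proj_{\theta^iR}c_{i-1}$. The Weyl distances $\delta(c_{i-1},c_i)$ do not depend on $c$. If $R$ is straight, then $c_0,\dots,c_n$ lie in this order on a minimal gallery and $c_n=\proj_{\theta^nR}c$. Consequently
\begin{equation}\label{eq:qstraight}
q(\theta)=q(R,\theta R)\qquad\text{whenever $R$ is straight for $\theta$.}
\end{equation}
For type-preserving $\theta$ and $R$ of type $I$, let $w=\delta(c_0,c_1)$. Straightness then amounts to $wIw^{-1}=I$ with $w$ straight, which is the $I$-straightness of \cite{BPR}.

The next lemma carries the argument of \cite[Theorem~4.7]{BPR} over from axes to flats.

\begin{lemma}\label{lem:generic}
Let $F\subseteq X$ be a flat, and choose $x\in F$ with $|R_x|$ minimal. Then $R_x$ is straight for every automorphism $\theta$ that preserves $F$ and acts on it as a translation. In particular, every automorphism of $\Delta$ has a straight simplex.
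\end{lemma}
\begin{proof}
We may assume that $\theta x\ne x$. Work in an apartment containing the segment from $x$ to $\theta^nx$, which passes through the points $x_i=\theta^ix$ for $0\le i\le n$. By minimality, $R_y=R_{x_i}$ for all $y\in F$ near $x_i$. A wall through some $x_i$ therefore contains a nondegenerate piece of the segment, and hence all of it. So the simplices $R_{x_i}$ are cut by the same walls, and are aligned.

Every other wall avoids the points $x_i$ and meets the segment at most once. The distance between two of our simplices is the number of walls separating them, so it is additive along the segment. The last claim follows by taking $F$ to be a fixed point or an axis.
\end{proof}

Let $G$ act properly. We say that an automorphism $\theta$ of $\Delta$ \emph{induces} $\alpha\in\Aut(G)$ if $\theta(g.c)=\alpha(g).\theta(c)$ for all $g$ and $c$. Then $\alpha(G_R)=G_{\theta R}$. Each $g\in G$ induces conjugation by $g$. The following proposition is a combinatorial counterpart of Reid's description of tidy subgroups in terms of axes \cite{Reid}.

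\begin{prop}\label{prop:general}
Let $G$ act properly, let $\theta$ induce $\alpha$, and let $R$ be straight for $\theta$. Put $V_n=G_R\cap G_{\theta^nR}$ and $a_n=|V_n.\theta^{-1}R|$. Then
\[
q(\theta)\ge a_0\ge a_1\ge\cdots,\qquad s(\alpha)=\lim_{n\to\infty} a_n,
\]
and $V_n$ is tidy for $\alpha$ if and only if $a_n=s(\alpha)$. In particular $s(\alpha)\le q(\theta)$, and $G_R$ is tidy for $\alpha$ if equality holds.
\end{prop}
\begin{proof}
Write $R_i=\theta^iR$. Let $h\in V_n$ and $c\in R$. Then $h$ maps $c_n=\proj_{R_n}c$ to $\proj_{R_n}(hc)$. It maps $c_i$ to the unique chamber of $[hc,\proj_{R_n}(hc)]$ at Weyl distance $\delta(c,c_i)$ from $hc$, which is the $i$th term of the chain of $hc$. So $V_n$ stabilizes $R_i$ for $0\le i\le n$. Hence the groups $V_n$ decrease, and so do the numbers $a_n$. Lemma~\ref{lem:orbit}(1) and \eqref{eq:qstraight} give $a_0\le q(\theta)$.

It also follows that $\alpha(V_n)\cap V_n$ is the stabilizer of $R_0$ in $\alpha(V_n)$, so that $|\alpha(V_n):\alpha(V_n)\cap V_n|=a_n$. Finally, the subgroups $G_{R_m}\cap G_{R_{m-i}}=\alpha^{m-i}(V_i)$, for $0\le i\le m$, form a decreasing sequence with successive indices $a_0,\dots,a_{m-1}$. Thus $|\alpha^m(G_R):\alpha^m(G_R)\cap G_R|=a_0\cdots a_{m-1}$, and Lemma~\ref{lem:moller}(1) gives $s(\alpha)=\lim a_n$.
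\end{proof}

\section{Characterisation of the groups satisfying the scale formula}\label{sec:range}

Let $G$ act properly on $\Delta$. Call a residue \emph{homogeneous} if its chambers lie in one $G$-orbit; its stabilizer is then transitive on it. For a chamber $c$, let $J(c)$ be the set of $s\in S$ for which the $s$-panel of $c$ is homogeneous. This set is constant on $G$-orbits. It follows that $R_J(c)$ is homogeneous if and only if $J\subseteq J(c)$.

In the next three lemmas we assume that $s(g)=q(g)$ for all $g\in G$.

\begin{lemma}\label{lem:straightfull}
Let $x$ and $y$ be chambers in the same $G$-orbit such that $w=\delta(x,y)$ is straight. Then $(x,y)$ is full and $\supp(w)\subseteq J(x)$.
\end{lemma}
\begin{proof}
Write $y=gx$. Then $\delta(x,g^nx)=w^n$, so $\{x\}$ is straight for $g$, and
\[
q(x,y)=q(g)=s(g)\le|G_y:G_y\cap G_x|=|G_y.x|\le q(x,y).
\]
Thus $(y,x)$ is full. Using $g^{-1}$ we see that $(x,y)$ is full too.

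Let $x',y'$ be consecutive chambers of a minimal gallery from $x$ to $y$, lying in a panel $\pi$. By Lemma~\ref{lem:orbit}(3), each of $\pi\setminus\{x'\}$ and $\pi\setminus\{y'\}$ lies in one orbit. These sets overlap because $\Delta$ is thick, so $\pi$ is homogeneous. Hence the whole gallery lies in $G.x$, and each of its letters belongs to $J(x)$.
\end{proof}

\begin{lemma}\label{lem:homog}
Let $R$ be a homogeneous residue of essential type $J$. Then $G_R$ is Weyl-transitive on $R$, and every $J$-residue in $\widetilde R$ is homogeneous.
\end{lemma}
\begin{proof}
Each $v\in W_J$ is a prefix of a straight $w\in W_J$, by Lemma~\ref{lem:close}(2). Pairs in $R$ at Weyl distance $w$ are full by Lemma~\ref{lem:straightfull}. Hence so are pairs at Weyl distance $v$, by Lemma~\ref{lem:orbit}(3). This proves the first claim.

Now take a straight $w$ with support $J$, a chamber $c\in R$, and $g\in G_R$ with $\delta(c,gc)=w$. Let $R_1\subseteq\widetilde R$ be a $J$-residue and put $c'=\proj_{R_1}c$. By \eqref{eq:power}, some $g^n$ with $n\geq1$ stabilizes $R_1$. As $g$ respects the decomposition $R\times R^\perp$, we have $\delta(c',g^nc')=\delta(c,g^nc)=w^n$. Lemma~\ref{lem:straightfull} gives $J\subseteq J(c')$.
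\end{proof}

The following lemma is the main step. Note that homogeneous residues of essential type exist, since a chamber is one.

\begin{lemma}\label{lem:amalgam}
Among the homogeneous residues of essential type, let $R$ be one whose type $J$ has maximal cardinality. Let $T$ be any homogeneous residue of essential type $K$. Then $\widetilde R\cap\widetilde T\ne\varnothing$ and $K\subseteq J$.
\end{lemma}
\begin{proof}
Choose a closest pair $(c,d)\in\widetilde R\times\widetilde T$ and put $u=\delta(c,d)$. By Lemma~\ref{lem:homog}, $J\subseteq J(c)$ and $K\subseteq J(d)$. By minimality, $N(u)$ misses $W_{J\cup J^\perp}$ and $N(u^{-1})$ misses $W_{K\cup K^\perp}$. We may therefore apply Lemma~\ref{lem:join} alternately to $(J,u)$ and to $(K,u^{-1})$. This yields $x_n\in W_J$ and $y_n\in W_K$ for which the infinite product
\[
x_1\,u\,y_1\,u^{-1}\,x_2\,u\,y_2\,u^{-1}\cdots
\]
is reduced. Put $w_n=x_nuy_nu^{-1}$. By homogeneity there are $a_n,b_n\in G$ with $\delta(c,a_nc)=x_n$ and $\delta(d,b_nd)=y_n$. The successive Weyl distances along
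\[
c,\quad a_nc,\quad a_nd,\quad a_nb_nd,\quad a_nb_nc
\]
are $x_n$, $u$, $y_n$ and $u^{-1}$. So, with $g_0=1$ and $g_n=a_1b_1\cdots a_nb_n$, we have $\delta(g_{i-1}c,g_jc)=w_i\cdots w_j$ for $i\le j$. By Lemma~\ref{lem:close}(1), one of these elements is straight. Lemma~\ref{lem:straightfull} now gives $\supp(u)\subseteq J(g_{i-1}c)=J(c)$.

Suppose that $u\neq1$, and let $s$ be the first letter of a reduced word for $u$. Then $s\notin J\cup J^\perp$, so $J\cup\{s\}$ is an essential subset of $J(c)$. This contradicts the choice of $R$. Hence $c=d$. Now $J\cup K$ is an essential subset of $J(c)$, and so $K\subseteq J$.
\end{proof}

\begin{theorem}\label{thm:range}
Let $G$ act properly on a thick, locally finite building $\Delta$. The following are equivalent.
\begin{enumerate}
\item $s(g)=q(g)$ for all $g\in G$.
\item There is a residue $R$ such that $G_R$ is Weyl-transitive on $R$ and contains a positive power of every element of $G$.
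\end{enumerate}
When they hold, each $g\in G$ has a straight simplex, and the stabilizer of every such simplex is tidy for $g$. If $S$ is essential and $G$ has finitely many orbits on chambers, then they hold if and only if $G$ is Weyl-transitive on $\Delta$.
\end{theorem}
\begin{proof}
Assume (2). Let $h=g^n\in G_R$ with $n\geq 1$, and let $c\in R$. All pairs of chambers in $R$ are full, so $|G_{h^mc}.c|=q(h^mc,c)$ for all $m$. Lemma~\ref{lem:moller}(1) gives $s(h)=q(h)$, and hence $s(g)=q(g)$.

Assume (1), and choose $R$, of type $J$, as in Lemma~\ref{lem:amalgam}. By Lemma~\ref{lem:homog}, $G_R$ is Weyl-transitive on $R$. Let $g\in G$, and let $Q$ be a straight simplex for $g$. The map $\phi(c)=g^{-1}\proj_{gQ}c$ permutes the finite set $Q$, and the chain of $c$ is given by $c_i=g^i\phi^i(c)$. Let $n$ be the order of $\phi$ and put $h=g^n$. For $c\in Q$, the chambers $c,hc,h^2c,\dots$ belong to the chain of $c$, so $w=\delta(c,hc)$ is straight.

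The support $K$ of $w$ is essential, because a nontrivial component of $w$ in a finite direct factor of $W_K$ would contradict straightness. The residue $T=R_K(c)$ is stabilized by $h$, and it is homogeneous by Lemma~\ref{lem:straightfull}. By Lemma~\ref{lem:amalgam}, $K\subseteq J$ and there is a chamber $e\in\widetilde R\cap\widetilde T$. By \eqref{eq:power}, a positive power of $h$ stabilizes $R_K(e)$, and hence $R_J(e)$. By \eqref{eq:power} again, a further power stabilizes $R$. This proves (2).

The statement on tidy subgroups follows from Lemma~\ref{lem:generic} and Proposition~\ref{prop:general}. For the last statement, assume (1). Choose a straight $w$ with support $S$, and chambers $x_0,x_1,\dots$ with $\delta(x_i,x_{i+1})=w$. Two of them lie in the same orbit, so $\Delta$ is homogeneous by Lemma~\ref{lem:straightfull}. Then $G$ is Weyl-transitive by Lemma~\ref{lem:homog}. The converse is the case $R=\Delta$ of (2).
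\end{proof}

\section{Recovering the building from the group}

Let $G$ act properly and Weyl-transitively on $\Delta$. Since $\Delta$ is thick, $G_c$ fixes no chamber other than $c$. Moreover, $R\mapsto G_R$ is an inclusion-preserving bijection from the residues containing $c$ to the subgroups containing $G_c$ \cite[\S6.2]{AB}. These subgroups, for varying $c$, are called \emph{parabolic}. A compact subgroup fixes a point of $X$, and so stabilizes a simplex.

In the next two statements, $G$ acts properly and Weyl-transitively on two thick, locally finite buildings $(\Delta,\delta)$ and $(\Delta',\delta')$, of types $(W,S)$ and $(W',S')$, with $S$ and $S'$ essential.

\begin{lemma}\label{lem:transfer}
Let $c$ be a chamber of $\Delta$, let $Y\subseteq W$ be large, and let $R'$ be a simplex of $\Delta'$. Then there is $g\in G$ such that $\delta(c,gc)\in Y$ and $\proj_{R'}(gR')$ is a single chamber.
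\end{lemma}
\begin{proof}
Write $W=FY$ with $F$ finite. Put $Z=\{z\in G:\delta(c,zc)\in Y\}$ and $L=\{k\in G:\delta(c,kc)\in F\}$, so that $L$ is compact. Let $g\in G$ and write $\delta(c,gc)=fy$ with $f\in F$ and $y\in Y$. An apartment through $c$ and $gc$ contains a chamber $kc$ with $\delta(c,kc)=f$ and $\delta(kc,gc)=y$. Hence $G=LZ$.

Fix $c'\in R'$. The finite set $Lc'$ lies within some distance $m$ of $c'$. Let $F'$ be the ball of radius $m$ in $W'$. For $k\in L$ and $z\in Z$ we have
\[
\delta'(c',kzc')\in F'\,\delta'(kc',kzc')=F'\,\delta'(c',zc').
\]
Every element of $W'$ occurs on the left, so $\{\delta'(c',zc'):z\in Z\}$ is large in $W'$. By Lemma~\ref{lem:large} it meets $Y_{I'}$, where $I'$ is the type of $R'$.
\end{proof}

Starting from maximal bounded subgroups is a familiar strategy in isomorphism problems; see \cite{CMu} for Kac--Moody groups. Here no root groups are available, and Lemma~\ref{lem:transfer} is used instead.

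\begin{theorem}\label{thm:rigid}
There is a unique $G$-equivariant bijection $\Delta\to\Delta'$. It is an isomorphism of buildings, relative to an isomorphism $(W,S)\to(W',S')$.
\end{theorem}
\begin{proof}
A chamber stabilizer for $\Delta$ lies in the stabilizer of a simplex of $\Delta'$, and the latter group is then parabolic for both buildings. Among the compact subgroups that are parabolic for both, choose a minimal one, say $P=G_R=G_{R'}$. Let $I$ be the type of $R$. We show that $R'$ is a single chamber.

Apply Lemma~\ref{lem:transfer} with a chamber of $R$ and with $Y=Y_I$. This gives $g\in G$ such that $\proj_R(gR)=\{d\}$ and $\proj_{R'}(gR')=\{d'\}$ are single chambers. The group $H=P\cap gPg^{-1}$ fixes $d$ and $d'$. Fix a chamber $x\in gR$, and note that $G_x\cap G_d\le H$. Since $d\in[x,y]$ for all $y\in R$, Lemma~\ref{lem:orbit}(3) shows that $H$ has the same orbits on $R$ as $G_d$.

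The set $G_{d'}.d\subseteq R$ is invariant under $H\le G_{d'}$, and hence under $G_d$. Thus $G_dG_{d'}\subseteq G_{d'}G_d$. Taking inverses gives equality, so $G_dG_{d'}$ is a subgroup of $P$. It is parabolic for both buildings, so it equals $P$. Consequently
\begin{equation}\label{eq:transitive}
G_d\text{ is transitive on }R'.
\end{equation}

Apply Lemma~\ref{lem:transfer} again, now with the chamber $d$ and the cone type $Y=C(\delta(x,d))$. This gives $k\in G$ such that $d\in[x,kd]$ and $\proj_{R'}(kR')=\{e'\}$ is a single chamber. By Lemma~\ref{lem:orbit}(3),
\[
G_d=(G_d\cap G_x)(G_d\cap G_{kd}).
\]
The second factor lies in $P\cap kPk^{-1}$, so it fixes $e'$. By \eqref{eq:transitive}, the first factor is therefore transitive on $R'$. But it lies in $H$, so it fixes $d'$. Hence $R'=\{d'\}$.

By symmetry $R=\{d\}$. So $G_d=G_{d'}$, and $hd\mapsto hd'$ is an equivariant bijection. It is the only one, since $G_d$ fixes a unique chamber of $\Delta'$. The subgroups containing $G_d$ correspond both to the subsets of $S$ and to the subsets of $S'$. So there is a bijection $\sigma\colon S\to S'$ such that $J$-residues are mapped onto $\sigma(J)$-residues. The order of $st$ is the diameter of an $\{s,t\}$-residue, so $\sigma$ is an isomorphism of Coxeter systems.
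\end{proof}

\begin{corollary}\label{cor:hat}
Let $G$ act properly and Weyl-transitively on $\Delta$, with $S$ essential. Then each $\alpha\in\Aut(G)$ is induced by a unique automorphism $\hat\alpha$ of $\Delta$, and $\alpha\mapsto\hat\alpha$ is a homomorphism.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:rigid} to the given action and its twist by $\alpha$. Uniqueness shows that $\alpha\mapsto\hat\alpha$ is a homomorphism.
\end{proof}

\section{Simplices with tidy stabilizer for groups of automorphisms}

In this section $G$ acts properly and Weyl-transitively on $\Delta$. Write $\Delta=\Delta_0\times\Delta_\infty$, with $\Delta_0$ spherical and $\Delta_\infty$ of essential type. The action on $\Delta_\infty$ is again proper and Weyl-transitive. The stabilizer of a simplex $R$ of $\Delta_\infty$ is the stabilizer of the simplex $\Delta_0\times R$ of $\Delta$. We therefore lose nothing by assuming that \emph{$S$ is essential}. Then $\Aut(G)$ acts on $\Delta$ and on $X$, by Corollary~\ref{cor:hat}.

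\begin{theorem}\label{thm:aut}
Let $\alpha$ be any automorphism of the topological group $G$. Then $s(\alpha)=q(\hat\alpha)$. The stabilizer of a simplex $R$ is tidy for $\alpha$ if and only if $R$ is straight for $\hat\alpha$. Such simplices exist, and for each of them $s(\alpha)=q(R,\hat\alpha R)$.
\end{theorem}
\begin{proof}
Put $\theta=\hat\alpha$. All pairs of chambers are full, so Lemma~\ref{lem:moller}(1), applied to a chamber stabilizer, gives $s(\alpha)=q(\theta)$. Straight simplices exist by Lemma~\ref{lem:generic}. Their stabilizers are tidy by Proposition~\ref{prop:general}, and \eqref{eq:qstraight} gives the last formula.

Conversely, suppose that $G_R$ is tidy for $\alpha$. Fix $n\ge1$ and put $T=\theta^nR$. As $G_R$ is tidy for $\alpha^{-n}$, we have $|G_R.T|=s(\alpha^{-n})=q(\theta)^n$. Choose $y\in R$ for which $m=q(y,\proj_Ty)$ is largest. Projecting a chamber of $R$ successively onto $\theta^nR,\theta^{2n}R,\dots$ and using Lemma~\ref{lem:q}(1), we get $q(\theta)^n\le m$. On the other hand,
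\[
m=|G_y.\proj_Ty|=|G_y.T|\le|G_R.T|=q(\theta)^n.
\]
Hence $G_y.T=G_R.T$. Projecting to $R$ gives $G_y.Q=G_R.Q$, where $Q=\proj_RT$.

The residues in $G_R.Q$ cover $R$, and the one containing $y$ is fixed by $G_y$. So this orbit is a single residue, and $Q=R$. Since $|\proj_TR|=|Q|=|R|=|T|$, the simplices $R$ and $T$ are aligned. Therefore $q(R,\theta^nR)=m=q(\theta)^n$, and this holds for every $n\geq1$.

Finally, join the terms $c_0,\dots,c_n$ of a chain by minimal galleries. The result is a gallery from $R$ to $\theta^nR$ of thickness $q(R,\theta R)^n=q(R,\theta^nR)$. By Lemma~\ref{lem:q}(1) it is minimal and ends at $\proj_{\theta^nR}c_0$. Thus $\dist(R,\theta^nR)=n\dist(R,\theta R)$, and $R$ is straight.
\end{proof}

\begin{remark}
The proof uses only that $\theta$ induces $\alpha$. For inner automorphisms it thus applies with arbitrary $S$, and recovers \cite[Theorems~4.7 and~5.5]{BPR}.
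\end{remark}

We turn to simultaneous tidiness. The idea of attaching a geometric flat to a flat group comes from \cite{BRW}.

\begin{theorem}\label{thm:flat}
For any subgroup $\HH\le\Aut(G)$ the following are equivalent.
\begin{enumerate}
\item $\HH$ is flat.
\item $\HH$ preserves a flat in $X$ and acts on it by translations.
\item There is a simplex whose stabilizer is tidy for every element of $\HH$.
\end{enumerate}
When they hold, the rank of $\HH$ is at most $\algrk(W)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:generic} and Theorem~\ref{thm:aut} show that (2) implies (3), and (3) clearly implies (1).

Assume that $U$ is tidy for $\HH$, and fix a chamber $c$. Each $\alpha\in\HH(1)$ preserves $U$, so $|U.\hat\alpha c|=|U.c|$. Hence
\[
2^{\dist(c,\hat\alpha c)}\le q(c,\hat\alpha c)=|G_c.\hat\alpha c|\le|G_c:G_c\cap U|\cdot|U.c|.
\]
So $\HH(1)$ has bounded orbits, and its fixed set $X_0\subseteq X$ is nonempty, closed and convex. The free abelian group $\HH/\HH(1)$ acts on $X_0$ by semisimple isometries.

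Finitely many commuting semisimple isometries of a complete $\mathsf{CAT}(0)$ space act by translations on a common flat. This follows by induction from \cite[II.6.2, II.6.8 and II.6.9]{BH}: pass to the fixed set of the first isometry if it is elliptic, and to the factor $X_1$ of its minimal set $X_1\times\mathbb R$ if it is hyperbolic. So each finitely generated subgroup $A\le\HH/\HH(1)$ acts by translations on some flat $F\subseteq X_0$.

Choose $x\in F$ as in Lemma~\ref{lem:generic}. If $\alpha$ represents a nontrivial element of $A$, then $q(R_x,\hat\alpha R_x)=s(\alpha)=s(\alpha^{-1})>1$, so $\hat\alpha$ moves $R_x$. A bounded subset of $X$ meets only finitely many chambers, so $A$ acts faithfully on $F$ as a discrete group of translations. Its rank is therefore at most $\dim F\le\algrk(W)$. Hence the free abelian group $\HH/\HH(1)$ has rank at most $\algrk(W)$. In particular it is finitely generated, and taking $A=\HH/\HH(1)$ proves (2).
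\end{proof}

The scale of a continuous endomorphism is defined by the same minimum, and the tidy subgroups are again those attaining it \cite{Wil15}. Theorem~\ref{thm:aut} does not extend that far.

\begin{example}\label{ex:endo}
Let $\mathbb K=\mathbb F_p((t))$, and let $G=\mathrm{SL}_2(\mathbb K)$ act on its Bruhat--Tits tree $\mathcal T$. Let $\varphi$ raise matrix entries to the $p$th power. For $g\in\mathrm{GL}_2(\mathbb K)$, put $\alpha(h)=g\varphi(h)g^{-1}$. Every sufficiently small principal congruence subgroup is mapped into itself by $\alpha$. So $s(\alpha)=1$, and $U$ is tidy if and only if $\alpha(U)\le U$. We choose $g$ so that no simplex stabilizer has this property.

The map $\varphi$ induces an embedding $f_0\colon\mathcal T\to\mathcal T$ that multiplies distances by $p$ and satisfies $f_0(hy)=\varphi(h)f_0(y)$. Its image is a proper subtree. For an edge $e$, the group $\varphi(G_e)$ fixes no end, since up to conjugacy it contains nontrivial upper and lower unipotent matrices. Its fixed set thus has finite diameter $C$, independent of $e$.

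Choose a vertex $z$ at distance $D>C+1$ from $f_0(\mathcal T)$, with nearest point $f_0(x)$. Choose $g$ so that $\dist(gz,x)\le1$, and put $f=gf_0$. For every $y\in\mathcal T$,
\[
\dist(y,f(y))\ge\dist(f(y),gz)-\dist(y,gz)\ge D+p\dist(x,y)-\dist(x,y)-1>C.
\]
Suppose that $\alpha(G_a)\le G_a$ for a vertex or edge $a$. Take a vertex $y$ of $a$ and an edge $e$ containing $a$. Then $\alpha(G_e)$ fixes both $y$ and $f(y)$, so $\dist(y,f(y))\le C$. This is a contradiction.
\end{example}

\section{Applications}\label{sec:apply}

For Weyl-transitive groups, the flat rank is at most $\algrk(W)$ by \cite{BRW,CH}. These papers also give equality for semisimple groups over local fields and for complete Kac--Moody groups; see \cite{CMW} for a recent account. We show that equality always holds.

\begin{corollary}
Let $G$ act properly and Weyl-transitively on a thick, locally finite building of type $(W,S)$. Then the flat rank of $G$ equals $\algrk(W)$, and no flat subgroup of $\Aut(G)$ has larger rank.
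\end{corollary}
\begin{proof}
We may assume that $S$ is essential, and the upper bound is in Theorem~\ref{thm:flat}. Let $A\le W$ be free abelian of rank $n\geq1$. Identify an apartment of $X$ with the Davis complex of $W$. By the flat torus theorem \cite[II.7.1]{BH}, $A$ acts as a lattice of translations on an $n$-dimensional flat $F$ in this apartment. We show that each $w\in A$ agrees on $F$ with an element of $G$.

Let $D\subseteq F$ be a closed ball with centre $o$. A wall that meets $F$ without containing it intersects $F$ in a hyperplane and separates the two sides (compare \cite[Lemma~4.1]{CH}). Only finitely many such walls meet $D$. Take a line in $F$ through $o$ that is parallel to none of these hyperplanes. On it choose $x$ and $y$, on opposite sides of $o$, so far away that each of these walls separates $x$ from $y$. Let $c\ni x$ and $c'\ni y$ be chambers of the apartment.

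For $z\in D$ put $e=\proj_{R_z}c$. We claim that $e\in[c,c']$. A wall $M$ separating $c$ from $e$ does not contain $z$, so $z$ lies strictly on the side of $e$. If $M$ meets $D$, then it separates $x$ from $y$. If not, then $o$ lies strictly on the side of $e$ while $x$ does not, so $y$ lies strictly on the side of $e$. In both cases $M$ separates $c$ from $c'$, which proves the claim.

By Weyl-transitivity there is $g\in G$ with $gc=wc$ and $gc'=wc'$. It agrees with $w$ on $[c,c']$, and hence on $D$. The elements of $G$ that agree with $w$ on $D$ thus form a nonempty compact set. Letting $D$ exhaust $F$, we obtain an element that agrees with $w$ on $F$.

By Theorem~\ref{thm:flat}, the elements of $G$ that act on $F$ by translations define a flat group $\HH$. The subgroup $\HH(1)$ has bounded orbits, so it acts trivially on $F$. The group of translations induced by $\HH$ contains $A$, so $\HH$ has rank at least $n$.
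\end{proof}

Our last result is due to Caprace and Marquis \cite{CM} for complete Kac--Moody groups, and to De~Medts and Silva \cite{DS} for automorphism groups of right-angled buildings. For Weyl-transitive groups, under conditions on the type and thickness, Caprace and Thom \cite[Corollary~G]{CT} proved that a non-compact open subgroup contains a finite index subgroup of a non-spherical parabolic subgroup. As in their paper, we use that long reduced words have non-spherical support.

\begin{corollary}
Let $G$ act properly and Weyl-transitively on a thick, locally finite building. Then every open subgroup of $G$ has finite index in a parabolic subgroup.
\end{corollary}
\begin{proof}
Let $O$ be open. By Lemma~\ref{lem:moller}(1), its scale function is the restriction of that of $G$. So $O$ satisfies \eqref{eq:SF}, and Section~\ref{sec:range} applies to it. From now on homogeneity refers to $O$. Choose $R$, of type $J$, as in Lemma~\ref{lem:amalgam}. Taking $T=gR$ in that lemma shows that $O$ stabilizes $\widetilde R=R\times R^\perp$.

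We claim that $O$ has bounded orbits on $R^\perp$. Fix $c\in R$, put $m=|G_c:O_c|$, and let $g\in O$. Multiplying $g$ on the left by an element of $O_R$ does not change its displacement of the chamber of $R^\perp$ corresponding to $R$. As $O_R$ is transitive on $R$, we may assume that $\delta(c,gc)\in W_{J^\perp}$. Let $c=x_0,\dots,x_n=gc$ be a minimal gallery, crossing the panels $\pi_1,\dots,\pi_n$. We must bound $n$.

Put $m_i=|G_c\cap G_{x_i}:O_c\cap O_{x_i}|$, and let $r_i$ be the size of the orbit of $x_i$ under $O_c\cap O_{x_{i-1}}$. The group $G_c\cap G_{x_{i-1}}$ is transitive on $\pi_i\setminus\{x_{i-1}\}$, so $m_i=m_{i-1}r_i/q_{\pi_i}$. The $m_i$ are positive integers and $m_0=m$. Hence $r_i<q_{\pi_i}$ for fewer than $m$ indices, and for all other indices $\pi_i\setminus\{x_{i-1}\}$ lies in one $O$-orbit. The same argument applies from the other end, since $|G_{gc}:O_{gc}|=m$. So fewer than $2m$ of the panels $\pi_i$ fail to be homogeneous.

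These panels cut the gallery into at most $2m$ pieces. Let $x$ be a chamber of a piece, and let $K\subseteq J^\perp$ be the set of letters of that piece. Then $J\cup K\subseteq J(x)$, by Lemma~\ref{lem:homog}. By the maximality of $J$, the set $K$ is spherical. So each piece has length at most $\ell_0$, the greatest length of an element with spherical support. Thus $n\le2m(\ell_0+1)$, proving the claim.

Consequently $O$ stabilizes a simplex $Q$ of $R^\perp$, and so $O\le G_{R\times Q}$. The residue $R\times Q$ is a finite union of $J$-residues, each of which is homogeneous. So $O$ has finitely many orbits on its chambers. Since $O_x$ has finite index in $G_x$ for every chamber $x$, the index of $O$ in $G_{R\times Q}$ is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

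\bibitem{BPR} U. Baumgartner, J. Parkinson and J. Ramagge, \emph{Scale and tidy subgroups for Weyl-transitive automorphism groups of buildings}, arXiv:1710.07881. Numbering refers to the arXiv version.

\bibitem{BRW} U. Baumgartner, B. R\'emy and G. A. Willis, \emph{Flat rank of automorphism groups of buildings}, Transform. Groups 12 (2007), 413--436.

\bibitem{Bis} S. Bischof, \emph{On flat groups in affine buildings}, arXiv:2512.16548.

\bibitem{Bri} M. R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999), 2143--2146.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{BrH} B. Brink and R. B. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993), 179--190.

\bibitem{CH} P.-E. Caprace and F. Haglund, \emph{On geometric flats in the CAT(0) realization of Coxeter groups and Tits buildings}, Canad. J. Math. 61 (2009), 740--761.

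\bibitem{CM} P.-E. Caprace and T. Marquis, \emph{Open subgroups of locally compact Kac--Moody groups}, Math. Z. 274 (2013), 291--313.

\bibitem{CMu} P.-E. Caprace and B. M\"uhlherr, \emph{Isomorphisms of Kac--Moody groups which preserve bounded subgroups}, Adv. Math. 206 (2006), 250--278.

\bibitem{CT} P.-E. Caprace and A. Thom, \emph{On the Howe--Moore property for automorphism groups of buildings}, arXiv:2606.27993.

\bibitem{CMW} I. Castellano, B. Marchionna and T. Weigel, \emph{Some invariants of totally disconnected locally compact groups: cohomology and combinatorics}, arXiv:2408.15716.

\bibitem{CFT} M. Chijoff, M. Ferov and S. Tornier, \emph{The scale of $(P)$-closed groups acting on trees}, arXiv:2606.27998.

\bibitem{DS} T. De Medts and A. C. Silva, \emph{Open subgroups of the automorphism group of a right-angled building}, arXiv:1711.01057.

\bibitem{KM} A. Knutson and E. Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. 184 (2004), 161--176.

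\bibitem{Mol} R. G. M\"oller, \emph{Structure theory of totally disconnected locally compact groups via graphs and permutations}, Canad. J. Math. 54 (2002), 795--827.

\bibitem{Neu} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{NV} G. A. Noskov and E. B. Vinberg, \emph{Strong Tits alternative for subgroups of Coxeter groups}, J. Lie Theory 12 (2002), 259--264.

\bibitem{Reid} C. D. Reid, \emph{The scale function for locally compact groups acting on non-positively curved spaces}, arXiv:2412.11352.

\bibitem{Wil01} G. A. Willis, \emph{Further properties of the scale function on a totally disconnected group}, J. Algebra 237 (2001), 142--164.

\bibitem{Wil04} G. A. Willis, \emph{Tidy subgroups for commuting automorphisms of totally disconnected groups: an analogue of simultaneous triangularisation of matrices}, New York J. Math. 10 (2004), 1--35.

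\bibitem{Wil15} G. A. Willis, \emph{The scale and tidy subgroups for endomorphisms of totally disconnected locally compact groups}, Math. Ann. 361 (2015), 403--442.

\end{thebibliography}

\end{document}
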